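\documentclass[11pt,leqno]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\He}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ind}{\mathrm{Ind}}

\titleformat{\section}{\normalfont\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\begin{document}
\title{Markov traces as polynomials in Jucys-Murphy elements}
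\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express every Markov trace on the Hecke algebra of $G(r,p,n)$, $n\geq 3$, over any commutative ring, explicitly through Jucys-Murphy elements. We also show that the geometric Markov trace of an irreducible finite Coxeter group has such an expression in types $A$, $B$, $D$, $I_2(m)$, $H_3$, and in no other type.
\end{abstract}

\section{Introduction.}
Ocneanu's trace on the Iwahori-Hecke algebras of the symmetric groups computes the HOMFLY-PT polynomial \cite{Jo}. Its counterparts in types $B$ and $D$, classified by Geck and Lambropoulou \cite{GL}, \cite{Ge}, depend on an infinite sequence of free parameters $y_k$. Lambropoulou \cite{La} constructed Markov traces on Ariki-Koike algebras, and weights of such traces were computed in \cite{Or}, \cite{GIM}. Gomi \cite{Go} singled out one Markov trace for each finite Coxeter group. For Weyl groups it has a sheaf-theoretic construction \cite{WW}, and we call it the geometric trace.

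A Hecke algebra carries a symmetrizing form $\tau$, so each trace is $h\mapsto\tau(ch)$ for a unique central element $c$. For Ocneanu's trace this element is a product of linear factors in the Jucys-Murphy elements, see \cite{BT}; another expression is given in \cite{TW}. Tolmachov and Zhylinskyi \cite{TZ} found a product of quadratic factors that plays the same role in type $B$, and deduced a formula in type $D$. Their theorem covers the traces with $y_k=y^k$. They also ask how far this pattern extends to other types.

We remove the condition $y_k=y^k$, pass from types $B$ and $D$ to the whole infinite series $G(r,p,n)$, and prove a converse. Suppose that $n\geq3$ and that the Hecke parameter $v-v^{-1}$ is invertible. Then a trace $\phi$ is represented by a symmetric polynomial of degree at most $r$ in each Jucys-Murphy element if and only if $h\mapsto\phi(ht_{n-1})$ is a trace on the Hecke algebra of $G(r,p,n-1)$. Every Markov trace satisfies this condition. The polynomial is explicit: its coefficients in a suitable basis are values of $\phi$ on certain braids. With the help of additive Jucys-Murphy elements, the formula holds over every commutative ring.

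We then determine the range of the pattern among finite Coxeter groups. The geometric trace is a polynomial in Jucys-Murphy elements in types $I_2(m)$ and $H_3$ as well. In types $E_6,E_7,E_8,F_4,H_4$ it is not, whatever chain of parabolic subgroups and whatever degree are allowed.

The product formula from which we start is modelled on that of \cite{TZ}. For semisimple Ariki-Koike algebras it amounts to a formula for the weights of Lambropoulou's traces, which are known \cite{GIM}. Twisting a Frobenius form by a polynomial in a Jucys-Murphy element is also a device from \cite{BSW}. Our main contributions are the converse statement and the classification of Coxeter types. Whether all central elements are symmetric polynomials in Jucys-Murphy elements is the subject of the center conjecture, for which see \cite{FG}, \cite{HMSW}. We do not use those results.

Section \ref{sec:prelim} sets up the algebras and proves two lemmas about them. Section \ref{sec:markov} contains the main result, Theorem \ref{thm:main}, and its form in types $B$ and $D$, Corollary \ref{cor:BD}. Section \ref{sec:geom} is devoted to finite Coxeter groups, and the classification is Theorem \ref{thm:types}.

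\section{Cyclotomic Hecke algebras and Jucys-Murphy elements.}\label{sec:prelim}

\subsection{Hecke algebras of the infinite series.}
Let $R$ be a commutative ring, $v\in R^\times$ and $\alpha=v-v^{-1}$. The affine Hecke algebra $\He_n^{\aff}$ is generated by $t_0^{\pm1},t_1,\dots,t_{n-1}$, subject to the braid relations of type $B_n$ and to $t_i^2=\alpha t_i+1$ for $i\geq1$. Its \emph{Jucys-Murphy elements} are
\[
j_1=t_0,\qquad j_{i+1}=t_ij_it_i .
\]
They commute with each other, and $j_n$ commutes with $t_0,\dots,t_{n-2}$. The elements $j^et_w$, with $e\in\mathbb Z^n$ and $w\in S_n$, form a basis. For a Laurent polynomial $P$ in $j_1,\dots,j_n$ and $i\geq 1$ we have the Bernstein relation
\begin{equation}\label{eq:bern}
t_iP=(s_iP)\,t_i-\alpha j_{i+1}\partial_iP,\qquad \partial_iP=\frac{P-s_iP}{j_i-j_{i+1}} .
\end{equation}
In particular, symmetric polynomials are central.

Fix $r\geq1$ and a polynomial
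\[
F(x)=F_rx^r+\dots+F_1x-1,\qquad F_r\in R^\times .
\]
Any product $\prod_i(x-Q_i)$ with invertible $Q_i$ has this form up to a unit. The Ariki-Koike algebra $\He_n$ is the quotient of $\He_n^{\aff}$ by the relation $F(t_0)=0$. We put $\He_0=R$.

\begin{theorem}[\cite{AK}, \cite{BM}, \cite{MM}]\label{thm:basis}
The elements $j^et_w$ with $0\leq e_i<r$ and $w\in S_n$ form a basis of $\He_n$. The coefficient $\tau(h)$ of $1$ in this basis is a trace, and the pairing $(h,h')\mapsto\tau(hh')$ is perfect.
\end{theorem}
The references assume that $F$ splits. One reduces to this case by a faithfully flat extension of $R$.

Let $p$ be a positive integer such that $F\in R[x^p]$. Then $\He_n$ is graded by $\mathbb Z/p$, with $t_0$ in degree $1$ and the other generators in degree $0$. The degree $0$ part $\He_n^{(p)}$ is the Hecke algebra of $G(r,p,n)$ of \cite{Ar}. Since $\tau$ vanishes in nonzero degrees, the pairing stays perfect on $\He_n^{(p)}$. So every trace on $\He_n^{(p)}$ is $h\mapsto\tau(ch)$ for a unique $c\in Z(\He_n^{(p)})$, and we say that $c$ \emph{represents} it.

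Type $A_{n-1}$ is the case $F=x-1$. Type $B_n$ with parameters $v,v_0$ is the case $F=x^2-\alpha_0x-1$, $p=1$, where $\alpha_0=v_0-v_0^{-1}$. Type $D_n$ is the case $F=x^2-1$, $p=2$.

\subsection{A projection onto $\He_{n-1}$.}
Define $E_n:\He_n\to\He_{n-1}$ by requiring that $\tau(hE_n(x))=\tau(hx)$ for all $h\in\He_{n-1}$. It is a degree-preserving map of $\He_{n-1}$-bimodules, and $E_1=\tau$. For $n\geq2$ consider the sub-bimodules
\[
\cP_n=\sum_{k=0}^{r-1}\He_{n-1}j_n^k,\qquad \cQ_n=\He_{n-1}t_{n-1}\He_{n-1}.
\]
The next lemma is a form of the familiar Mackey decomposition.

\begin{lemma}\label{lem:E}
Let $n\geq2$ and $t=t_{n-1}$.
\begin{enumerate}[label=(\alph*).,ref=(\alph*)]
\item\label{E:a} For $0\leq k<r$ we have $E_n(j_n^k)=\delta_{k,0}$ and $E_n(j_n^kt)=0$. For $x\in\cP_n$ we have $E_n(xj_nt^{-1})=0$.
\item\label{E:b} We have $\He_n=\cP_n+\cQ_n$, and $\cP_n$ is the orthogonal complement of $\cQ_n$.
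\item\label{E:c} For $h\in\He_{n-1}$ we have $E_n(tht^{-1})=E_{n-1}(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h$ is a basis element of $\He_{n-1}$, then $hj_n^k$ and $hj_n^kt$ are basis elements of $\He_n$. This gives the first two claims in \ref{E:a}. The third follows from the second, because $j_nt^{-1}=tj_{n-1}$.

Each basis element of $\He_n$ lies in $\cP_n$ or in some $\He_{n-1}j_n^kt\He_{n-1}$ with $0\le k<r$. By \eqref{eq:bern},
\begin{equation}\label{eq:power}
j_n^kt=tj_{n-1}^k+\alpha j_n\partial_{n-1}(j_{n-1}^k),
\end{equation}
and the last term has degree at most $k$ in $j_n$. Hence $\He_n=\cP_n+\cQ_n$. The two summands are orthogonal by \ref{E:a}. If $x+y$ is orthogonal to $\cQ_n$, with $x\in\cP_n$ and $y\in\cQ_n$, then $y$ is orthogonal to both summands, so $y=0$. This proves \ref{E:b}.

Both sides of \ref{E:c} are maps of $\He_{n-2}$-bimodules. By \ref{E:b} it suffices to take $h=j_{n-1}^k$ with $0\le k<r$ and, if $n\geq3$, $h=t_{n-2}$. In the first case both sides equal $\delta_{k,0}$, by \eqref{eq:power} and \ref{E:a}. In the second case $tht^{-1}=h^{-1}th$, and both sides vanish.
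\end{proof}

\subsection{Lifting to the affine Hecke algebra.}
The following lemma is the source of our degree bound.

\begin{lemma}\label{lem:lift}
If $c\in\cP_n$ commutes with $t_1,\dots,t_{n-1}$, then $c$ is a symmetric polynomial in $j_1,\dots,j_n$ of degree less than $r$ in each variable.
\end{lemma}
\begin{proof}
Let $L\subset\He_n^{\aff}$ be the span of the $j^et_w$ with $0\leq e_i<r$. It maps isomorphically onto $\He_n$. The operator $P\mapsto j_{i+1}\partial_iP$ preserves the polynomials of degree less than $r$ in each variable. So, by \eqref{eq:bern}, $L$ is stable under left and right multiplication by $t_1,\dots,t_{n-1}$. It follows that the lift $\hat c\in L$ of $c$ commutes with these generators in $\He_n^{\aff}$.

Since $c\in\cP_n$, we can write $\hat c=\sum_{w\in S_{n-1}}P_wt_w$ with polynomial coefficients $P_w$. Thus $\hat c$ commutes with $j_n$, and then with every $j_i=t_i^{-1}j_{i+1}t_i^{-1}$. We finish as in Bernstein's computation of the center. If $w$ has maximal length among those with $P_w\neq0$, commutation with $j_i$ gives $P_w\cdot(j_i-j_{w(i)})=0$ for all $i$. A difference of two distinct variables is not a zero divisor, so $w=1$. Hence $\hat c$ is a polynomial, and it is symmetric by \eqref{eq:bern}.
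\end{proof}

\subsection{Some central elements.}
Define the \emph{additive Jucys-Murphy elements} $m_i\in\He_i^{(p)}$ by
\begin{equation}\label{eq:m}
m_1=0,\qquad m_{i+1}t_i=t_im_i+j_{i+1}\partial_iF(j_i).
\end{equation}
Comparison with \eqref{eq:bern} shows that
\[
\alpha m_i=F(j_i).
\]
For $v=1$ and $F=x^r-1$, the $m_i$ are the usual sums of reflections in the group algebra.

Put $g_0(x)=1$ and $g_k(x)=\sum_{i=k+1}^rF_ix^{i-k}$ for $0<k<r$. These form a basis of the polynomials of degree less than $r$, and
\begin{equation}\label{eq:dual}
\tau\big(g_k(t_0)\,t_0^l\big)=\delta_{k,l}\qquad(0\leq k,l<r).
\end{equation}
This is clear for $k=0$. For $l<k$, all exponents in $g_k(x)x^l$ lie between $1$ and $r-1$. For $l\geq k>0$ we have $g_k(t_0)t_0^l=t_0^{l-k}(1-F_1t_0-\dots-F_kt_0^k)$, and \eqref{eq:dual} follows.

Let $z,u_0,\dots,u_{r-1}$ be variables. Set $g(x)=\sum_ku_kg_k(x)$ and
\[
f_i=g(j_i)+zm_i,\qquad \zeta_n=f_1f_2\cdots f_n=\sum_\nu\nu\,\zeta_\nu ,\qquad \zeta_0=1,
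\]
where $\nu$ runs over the monomials of degree $n$ in these variables and $\zeta_\nu\in\He_n$. Note that $\zeta_{z^n}=0$ for $n\geq1$.

The element $f_n$ commutes with $\He_{n-1}$, and all $\zeta_\nu$ are central in $\He_n$. Indeed, it is enough to check this over $\mathbb Z[v^{\pm1},F_1,\dots,F_{r-1},F_r^{\pm1}]$. There $\He_n$ is torsion-free, $\alpha f_n$ is a polynomial in $j_n$, and $\alpha^n\zeta_n$ is a symmetric polynomial in $j_1,\dots,j_n$.

\section{Markov traces in the infinite series.}\label{sec:markov}

\subsection{A product formula.}
As in \cite{TZ}, a \emph{Markov trace} with constants $\rho,\mu\in R$ is a family of traces $\phi_n:\He_n^{(p)}\to R$ such that
\[
\phi_n(h)=\rho\,\phi_{n-1}(h),\qquad\phi_n(ht_{n-1})=\mu\,\phi_{n-1}(h)\qquad(h\in\He^{(p)}_{n-1}).
\]
Values in a commutative $R$-algebra are covered by extending scalars. We work with a weaker condition that involves a single $n$.

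\begin{definition}
Let $n\geq2$. A trace $\phi$ on $\He_n^{(p)}$ is \emph{weakly Markov} if $\phi'(h)=\phi(ht_{n-1})$ is a trace on $\He_{n-1}^{(p)}$.
\end{definition}

Let $T_1=t_0$ and $T_{n}=t_{n-1}T_{n-1}t_{n-1}^{-1}$. Consider the traces $\Phi_n(h)=\tau(\zeta_nh)$ on $\He_n$, with values in $R[z,u_0,\dots,u_{r-1}]$.

\begin{proposition}\label{prop:product}
For $h\in\He_{n-1}$ and $0\leq k<r$ we have
\[
\Phi_n(hT_n^k)=u_k\Phi_{n-1}(h)\quad(n\geq1),\qquad \Phi_n(ht_{n-1})=z\,\Phi_{n-1}(h)\quad(n\geq2).
\]
\end{proposition}
\begin{proof}
Since $\Phi_n(hx)=\tau(\zeta_{n-1}hE_n(f_nx))$, we must show that $E_n(f_nT_n^k)=u_k$ and $E_n(f_nt_{n-1})=z$. Let $n\geq2$ and $t=t_{n-1}$. From \eqref{eq:bern} and \eqref{eq:m},
\begin{equation}\label{eq:f}
f_nt=tf_{n-1}+Dj_n,\qquad D=\partial_{n-1}\big(\alpha g(j_{n-1})+zF(j_{n-1})\big).
\end{equation}
As a polynomial in $j_n$, the element $D$ has degree $r-1$ and leading coefficient $zF_r$. For $h\in\He_{n-1}$, Lemma \ref{lem:E}~\ref{E:a}, \ref{E:c} now give
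\[
E_n(f_ntht^{-1})=E_n(tf_{n-1}ht^{-1})+E_n(Dhj_nt^{-1})=E_{n-1}(f_{n-1}h).
\]
By induction and \eqref{eq:dual}, $E_n(f_nT_n^k)=\tau(g(t_0)t_0^k)=u_k$.

Taking $k=0$ and the coefficient of $z$, we get $E_n(m_n)=0$. Hence $E_n(F(j_n))=0$, that is, $F_rE_n(j_n^r)=1$. By \eqref{eq:f} and Lemma \ref{lem:E}~\ref{E:a}, $E_n(f_nt)=E_n(Dj_n)=zF_rE_n(j_n^r)=z$.
\end{proof}

\subsection{All Markov traces.}
Write a monomial $\nu\neq z^n$ of degree $n$ as $u_{k_1}\cdots u_{k_l}z^{n-l}$, with $l\geq1$ and $k_1\leq\dots\leq k_l$. Attach to it the braid
\[
b_\nu=T_1^{k_1}\cdots T_l^{k_l}\,t_lt_{l+1}\cdots t_{n-1}.
\]
The elements $b_\nu$ and $\zeta_\nu$ are homogeneous of degrees $\sum k_i$ and $-\sum k_i$ in $\mathbb Z/p$. We call $\nu$ \emph{admissible} if $p$ divides $\sum k_i$.

\begin{theorem}\label{thm:main}
Let $n\geq3$, or let $n=2$ and $p=1$. The elements $\zeta_\nu$, with $\nu$ admissible of degree $n$, form a basis of the $R$-module of central elements representing weakly Markov traces on $\He_n^{(p)}$. A weakly Markov trace $\phi$, and in particular the $n$th member of any Markov trace, is represented by
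\begin{equation}\label{eq:main}
\sum_{\nu\ \mathrm{admissible}}\phi(b_\nu)\,\zeta_\nu .
\end{equation}
If $\alpha\in R^\times$, then a trace on $\He_n^{(p)}$ is weakly Markov if and only if it is represented by a symmetric polynomial in $j_1,\dots,j_n$ of degree at most $r$ in each variable.
\end{theorem}

We first show that the weak Markov condition passes from $n$ to $n-1$.

\begin{lemma}\label{lem:descent}
If $n\geq3$ and $\phi$ is weakly Markov, then so is $\phi'$.
\end{lemma}
\begin{proof}
Put $s=t_{n-2}$ and $t=t_{n-1}$. For $h,h'\in\He^{(p)}_{n-1}$ we have $\phi(hth')=\phi'(h'h)=\phi'(hh')$. Let $x,y\in\He^{(p)}_{n-2}$; they commute with $t$. For $X=xsy\,t^{-1}st$ the braid relation gives
\[
X=(xsys)\,t\,s^{-1},\qquad tXt^{-1}=x\,tst^{-1}ys=(xs^{-1})\,t\,(sys).
\]
Applying $\phi$ to both elements, we get $\phi'(xsy)=\phi'(xys)$. The left side equals $\phi'(yxs)$, so $h\mapsto\phi'(hs)$ is a trace on $\He^{(p)}_{n-2}$.
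\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t=t_{n-1}$. Proposition \ref{prop:product} gives $E_n(\zeta_nt)=z\zeta_{n-1}$, that is,
\begin{equation}\label{eq:down}
E_n(\zeta_\nu t)=\zeta_{\nu/z}\ \text{ if } z\mid\nu,\qquad E_n(\zeta_\nu t)=0\ \text{ otherwise.}
\end{equation}
If $c$ represents a trace $\phi$, then $\phi'(h)=\tau(c'h)$ with $c'=E_n(ct)$. So each admissible $\zeta_\nu$ represents a weakly Markov trace. The same proposition gives $\Phi_n(b_\nu)=\nu$, so $\tau(\zeta_{\nu'}b_\nu)=\delta_{\nu,\nu'}$. This proves linear independence, and reduces \eqref{eq:main} to the spanning statement.

Let $c$ represent a weakly Markov trace $\phi$. It is enough to put $c$ in the span of all the $\zeta_\nu$, since we can then take components of degree $0$. We use induction on $n$, treating $p=1$ first.

\emph{Step 1: $c'$ is a combination of the $\zeta_\nu$ with $\nu$ admissible of degree $n-1$.} For $p=1$ and $n=2$ this holds because the $g_k(t_0)$ span $\He_1$. For $p=1$, $n\geq3$, and for $p>1$, $n\geq4$, it follows from Lemma \ref{lem:descent} and the induction hypothesis.

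Let $p>1$ and $n=3$, and let $\sigma$ be conjugation by $t_0$. For every $k$, the element $j_1\cdots j_k$ is central in $\He_k$ and $t_0^k(j_1\cdots j_k)^{-1}\in\He_k^{(p)}$. So $\sigma^k$ fixes $Z(\He_k^{(p)})$ pointwise. Thus $\sigma^3c=c$ and $\sigma^2c'=c'$. As $\sigma$ fixes $t_2$ and commutes with $E_3$, we also have $\sigma^3c'=c'$. Therefore $\sigma c'=c'$. Since $t_0$ and $\He_2^{(p)}$ generate $\He_2$, the element $c'$ is central in $\He_2$. Every trace on $\He_2$ is weakly Markov, because $\He_1$ is commutative. So the case $p=1$, $n=2$ of the theorem applies to $c'$.

\emph{Step 2.} By Step 1 and \eqref{eq:down}, we may subtract from $c$ a combination of admissible $\zeta_{z\nu}$ and assume that $\phi'=0$. We claim that $c$ is then orthogonal to $\cQ_n$. Let $x,y\in\He_{n-1}$ be homogeneous. If their degrees do not add up to $0$, then $\tau(cxty)=0$. Otherwise we may assume that both degrees are $0$: for $p>1$ the element $t_0$ commutes with $t$, and we can replace $(x,y)$ by $(xt_0^{-k},t_0^ky)$. Then $\tau(cxty)=\phi'(yx)=0$, as claimed.

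By Lemma \ref{lem:E}~\ref{E:b}, $c\in\cP_n$. By Lemma \ref{lem:lift}, $c$ is a symmetric polynomial of degree less than $r$ in each variable. Such polynomials are spanned by the $S_n$-orbit sums of the products $g_{k_1}(j_1)\cdots g_{k_n}(j_n)$. These orbit sums are the $\zeta_\nu$ with $z\nmid\nu$, and the induction is complete.

Finally, let $\alpha\in R^\times$. Then $g_0,\dots,g_{r-1},F/\alpha$ is a basis of the polynomials of degree at most $r$, and $m_i=F(j_i)/\alpha$. So the $\zeta_\nu$ span exactly the symmetric polynomials of degree at most $r$ in each $j_i$.
\end{proof}

\begin{remark}
The restriction on $n$ cannot be dropped. In type $D_2$ the algebra is commutative of rank $4$ and every functional is weakly Markov, but the only admissible monomials are $u_0^2$, $u_1^2$, $u_0z$.
\end{remark}

\subsection{Types $B$ and $D$.}
Fix $a,y_1,y_2,\ldots\in R$ and put $y_0=1$. Following \cite{GL}, \cite{Ge} in the normalization of \cite{TZ}, consider the Markov traces with $\rho=1+a$, $\mu=\alpha$ and $\phi_n(1)=(1+a)^n$ that are specified by
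\[
\phi_k(T_1\cdots T_k)=y_k\ \text{ in type }B,\qquad \phi_{2k}(U_1\cdots U_{2k})=y_{2k}\ \text{ in type }D,
\]
where $U_i=t_0T_i$.

\begin{corollary}\label{cor:BD}
In type $B_n$ this trace is represented by
\[
\sum_{I\subset\{1,\dots,n\}}y_{|I|}\prod_{i\in I}j_i\prod_{i\notin I}(a-\alpha_0j_i+j_i^2).
\]
In type $D_n$ it is represented by the part of this sum with $|I|$ even, where $\alpha_0=0$ and $j_i$ may be replaced by $j_i^D=t_0j_i$.
\end{corollary}
\begin{proof}
Here $g_1(x)=x$. Apply to $\zeta_n$ the $R$-linear map $u_0^iu_1^kz^l\mapsto(1+a)^iy_k\alpha^l$. The result is the displayed element, and by Proposition \ref{prop:product} the traces it represents have the required properties in type $B$. In type $D$ we have $t_0^2=1$, and removing $T_{2k},\dots,T_2$ in turn gives $\Phi_{2k}(U_1\cdots U_{2k})=u_1^{2k-1}\Phi_1(t_0^{2k+1})=u_1^{2k}$. The terms with $|I|$ odd are orthogonal to $\He_n^{(2)}$, and the others are unchanged by $j_i\mapsto t_0j_i$.
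\end{proof}

For $y_k=y^k$ the sum collapses to $\prod_i(a+(y-\alpha_0)j_i+j_i^2)$, and we recover the main theorem of \cite{TZ}. The pairing used there differs from ours by the bar involution and the full twist $\prod_ij_i^2$, and these turn the element $\beta_n(y)$ of \cite{TZ} into this product.

\section{Geometric Markov traces.}\label{sec:geom}

\subsection{Gomi's trace.}
Let $(W,S)$ be an irreducible finite Coxeter system with reflection representation $V$ and longest element $w_0$. From now on $v$ and $z$ are indeterminates and $q=v^2$. Let $\He$ be the Iwahori-Hecke algebra of $W$ over $\mathbb C(v,z)$, with $t_s^2=\alpha t_s+1$ and $\tau(t_w)=\delta_{w,1}$. For $I\subset S$ we write $\He_I$ for the parabolic subalgebra and $w_I$ for the longest element of $W_I$.

We use two standard facts about the full twist $\pi=t_{w_0}^2$. Let $\chi_v$ be the deformation of $\chi\in\mathrm{Irr}\,W$, and let $N_\chi$ be the scalar by which the sum of all reflections acts in $\chi$. Then $\pi$ acts in $\chi_v$ by $v^{2N_\chi}$ \cite[Theorem 9.2.2]{GP}. Secondly, for the Kazhdan-Lusztig involution (extended by $\overline z=z$) we have
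\begin{equation}\label{eq:serre}
\tau(\pi h)=\overline{\tau(\overline h)},
\end{equation}
since both sides equal $\delta_{w,1}$ for $h=t_w^{-1}$. This is the ``Serre property'' of \cite{TZ}.

Let $\cF$ be the operator on class functions given by the block of the Fourier matrix of Lusztig and Malle indexed by $\mathrm{Irr}\,W$. It sends the fake degrees to the generic degrees, and it fixes the character of every left cell; see properties (P1) and (P3) in \cite{Ma}, which cover all finite types. The sign character and the characters $\Ind_{W_I}^W1$ are sums of left cell characters, so $\cF$ fixes them. Put
\[
\kappa(w)=\left(\frac{1-q}{1+a}\right)^{|S|}\frac{\det_V(a+w)}{\det_V(1-qw)}=\frac{\det_V\big(1-q+vz(1-w)\big)}{\det_V(1-qw)},\qquad z=\frac{\alpha}{1+a}.
\]
The \emph{geometric trace} is $\tr=\sum_\chi\langle\cF\kappa,\chi\rangle\,\chi_v$. Gomi \cite{Go} proved that
\begin{equation}\label{eq:gomi}
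\tr(1)=1,\qquad\tr(ht_s)=z\,\tr(h)\quad\text{for } s\in S,\ h\in\He_{S\setminus\{s\}} .
\end{equation}
We denote by $\gamma$ the central element representing $\tr$.

\begin{definition}
The \emph{Jucys-Murphy algebra} of a chain $\varnothing=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_l=S$ is the subalgebra of $\He$ generated by all $t_{w_{I_k}}^{\pm2}$, together with those $t_{w_{I_k}}$ for which $w_{I_k}$ normalizes $I_{k-1}$.
\end{definition}
Compare \cite{Ra}. For the standard chains in types $A$, $B$, $D$ (starting with $D_2$ in type $D$), this algebra contains all the Jucys-Murphy elements of \cite{TZ}. Indeed, $j_1\cdots j_k$ is the full twist of $A_{k-1}$ or the half twist of $B_k$, and $j_1^D\cdots j_k^D$ is the half twist of $D_k$ for $k\geq2$.

\begin{theorem}\label{thm:types}
The element $\gamma$ lies in the Jucys-Murphy algebra of some chain if and only if $W$ is of type $A$, $B$, $D$, $I_2(m)$ or $H_3$.
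\end{theorem}
Types $A,B,D$ are treated in \cite{BT}, \cite{TZ}, and also follow from \eqref{eq:gomi} and Theorem \ref{thm:main}. The next two subsections deal with the other types.

\subsection{Types $I_2(m)$ and $H_3$.}
Put $x_I^+=\sum_{w\in W_I}v^{l(w)}t_w$, and let $x_I^-$ be obtained from it by the substitution $v\mapsto-v^{-1}$. The elements $x_S^+$ and $x_S^-$ represent the trivial and the sign character of $\He$.

\begin{proposition}
If $|S|\leq3$, then
\[
\gamma=(1+\alpha z-z^2)\Big(1+z\,\frac{\pi-1}{\alpha}\Big)+\frac{z(z-\alpha)}{v+v^{-1}}\Big((z+v^{-1})x_S^+-(z-v)x_S^-\Big).
\]
In type $I_2(m)$ with $s\in S$, and in type $H_3$ with $I$ of type $I_2(5)$, we have respectively
\[
x_S^+=\frac{(t_s^2-v^{-2})(\pi t_s^{-2}-v^{-2})}{(1-v^{-2})^2},\qquad x_S^+=x_I^+\,\frac{(t_{w_0}-v^3)(t_{w_0}+v^5)}{v^{10}-v^8}.
\]
Hence, in these types, $\gamma$ lies in the Jucys-Murphy algebra of the chain $A_1\subset I_2(m)$, respectively $A_1\subset I_2(5)\subset H_3$.
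\end{proposition}
\begin{proof}
Both sides of the first formula are polynomials in $z$ of degree at most $3$, so we compare them at four points. At $z=0$, the number $\langle\kappa,\chi\rangle$ is the fake degree of $\chi$ divided by the Poincar\'e polynomial of $W$. The operator $\cF$ turns these numbers into the weights of $\tau$, so $\gamma=1$. At $z=\alpha$ we get $\kappa(w)=(1-q^{-1})^{|S|}/\det(1-q^{-1}w)$, the previous function with $q$ inverted. Since $\overline{\chi_v(\overline h)}=\chi_v(h)$, formula \eqref{eq:serre} gives $\gamma=\pi$. At $z=v$ and $z=-v^{-1}$ the function $\kappa$ is the trivial and the sign character, so $\gamma=x_S^+$ and $\gamma=x_S^-$. The right side takes the same four values.

The element $x_S^+$ acts by the Poincar\'e polynomial in the trivial representation and by $0$ in the other irreducible ones. In type $I_2(m)$, the proposed expression vanishes in the sign representation, where $t_s^2=v^{-2}$. In the other nontrivial ones $\pi=1$, and it vanishes because $(t_s^2-v^{-2})(t_s^2-v^2)=0$. In the trivial representation it equals $(q^2-1)(q^m-1)/(q-1)^2$, as required.

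In type $H_3$, the element $x_I^+$ acts by $0$ outside the constituents of $\Ind_{W_I}^W1$, the permutation representation on the vertices of the icosahedron. These have degrees $1,3,3,5$, with $N_\chi=15,5,5,3$, and the central element $t_{w_0}$ acts in them by $v^{15},-v^5,-v^5,v^3$. So the fraction vanishes in the last three. In the first it equals $(q^6-1)(q^5+1)/(q-1)$, the ratio of the Poincar\'e polynomials of $W$ and $W_I$.

The substitution $v\mapsto-v^{-1}$, $t_s\mapsto t_s$ is a ring automorphism of $\He$. It yields the corresponding formulas for $x_S^-$, and the last assertion follows.
\end{proof}

\subsection{Types $E_6,E_7,E_8,F_4,H_4$.}
The obstruction is visible at $v=1$, where $\gamma$ becomes the element that Jucys \cite{Ju} factorized for the symmetric group. Let $d(w)$ be the codimension of the fixed space $V^w$.

\begin{lemma}\label{lem:one}
The coefficients of $\gamma$ are regular at $v=1$, and $\gamma|_{v=1}=\sum_{w\in W}z^{d(w)}w$.
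\end{lemma}
\begin{proof}
An eigenvalue $1$ of $w$ contributes the factor $1$ to $\kappa(w)$. Any other eigenvalue contributes a factor that is regular at $v=1$ with value $z$. So $\kappa(w)|_{v=1}=z^{d(w)}$, and it remains to see that $\cF$ fixes this function.

The value of $\Ind_{W_I}^W1$ at $w$ is the number of faces of type $I$ of the Coxeter arrangement that lie in $V^w$. It depends only on the $W$-orbit of $V^w$, and it is nonzero exactly when $V^w$ contains a translate of $V^{W_I}$. Every $V^w$ is a translate of some $V^{W_I}$. By triangularity these characters span all functions of the orbit of $V^w$, and $z^{d(w)}$ is such a function.
\end{proof}

For the rest of the paper $W$ has type $E_6,E_7,E_8,F_4$ or $H_4$. Then $\mathrm{Sym}^2V=1\oplus U$ with $U$ irreducible, of degree $20,27,35,9,9$ respectively. Let $K\in\mathbb C[W]$ be the sum of the elements with $d(w)=2$.

\begin{lemma}\label{lem:link}
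Suppose that $\gamma$ lies in the Jucys-Murphy algebra of a chain. Let $L,M$ be irreducible representations of $W$ with $M\subset L\otimes U$ and $N_L=N_M$. Then $K$ acts in $L$ and $M$ by the same scalar.
\end{lemma}
\begin{proof}
Let $I=I_{l-1}$. Let $G$ be generated by $W_I$ and $w_0$ if $w_0$ normalizes $I$, and let $G=W_I$ otherwise. The sum $\omega$ of the fundamental weights indexed by $S\setminus I$ is fixed by $G$ up to sign. So the component of $\omega^2$ in $U$ is a nonzero $G$-fixed vector. By assumption there is a nonzero $W$-map $U\to\mathrm{Hom}(L,M)$, and it is injective because $U$ is irreducible. Hence $\mathrm{Hom}_G(L,M)\neq0$.

Let $\mathcal O$ be the local ring of $\mathbb C[v]$ at $v=1$. Choose $\mathcal O$-lattices $\tilde L,\tilde M$, stable under all $t_w$, in the deformations of $L,M$. Let $\mathcal B$ be the Hecke algebra of $W_I$ over $\mathcal O$. If $w_0$ normalizes $I$, replace $\mathcal B$ by its crossed product with $\mathbb Z/2$, where the generator acts on $\mathcal B$ by the diagram automorphism induced by $w_0$, and on both lattices by the involution $v^{-N_L}t_{w_0}$. The reduction of $\mathcal B$ at $v=1$ is $\mathbb C[G]$, which is semisimple. So $\tilde L$ is a projective $\mathcal B$-module, and a nonzero $G$-map $L\to M$ lifts to a $\mathcal B$-map $\tilde L\to\tilde M$.

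This map also commutes with $\pi$, which acts on both sides by $v^{2N_L}$. Therefore it commutes with the whole Jucys-Murphy algebra, and the central element $\gamma$ acts on both sides by the same scalar. Now put $v=1$ and take the coefficient of $z^2$ in Lemma \ref{lem:one}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:types}]
We exhibit $L$ and $M$ that violate the conclusion of Lemma \ref{lem:link}. All the data below can be checked in the character tables \cite{Fr1}, \cite{Fr2}, \cite{Ko}, \cite{Gr}. We take for $L$ an exterior power of $V$, and for $M$ the constituent of $L\otimes U$ whose degree is printed in bold.
\[
\begin{array}{c|c|l|c}
W&L&\text{degrees of the constituents of }L\otimes U&N_L=N_M\\\hline
F_4&\Lambda^2V&6\cdot9=6+9+9+9+9+\mathbf{12}&0\\
H_4&\Lambda^2V&6\cdot9=6+9+9+\mathbf{30}&0\\
E_6&\Lambda^3V&20\cdot20=20+64+64+81+81+\mathbf{90}&0\\
E_7&\Lambda^3V&35\cdot27=35+105+189+336+\mathbf{280}&9\\
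E_8&\Lambda^4V&70\cdot35=70+350+350+\mathbf{1680}&0
\end{array}
\]
In type $E_7$ the characters of $L$ and $M$ take the values $5$ and $40$ on the $63$ reflections. In the other types they vanish on reflections. The next table lists the conjugacy classes with $d(w)=2$, arranged by the order of their elements, and the two characters on these classes.
\[
\begin{array}{c|l|l|l|r|r}
W&\text{class sizes}&\text{character of }L&\text{character of }M&K|_L&K|_M\\\hline
F_4&18,72,32,32,36&-2,-2,0,0,2&-4,0,0,0,0&-18&-6\\
H_4&450,400,144,144&-2,0,1{+}\sqrt5,1{-}\sqrt5&-2,0,0,0&-102&-30\\
E_6&270,240&-4,2&-6,0&-30&-18\\
E_7&945,672&-5,5&-8,10&-39&-3\\
E_8&3780,2240&-10,10&-80,60&-220&-100
\end{array}
\]
In every row the two scalars differ.
\end{proof}

In types $A,B,D$, with $I$ the standard maximal parabolic, Theorem \ref{thm:main} shows that every Markov trace is represented by an element of $\He_I+\He_It_{w_0}+\He_I\pi$. In the present five types, replacing the geometric trace by another Markov trace does not restore this property.

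\begin{proposition}
Let $I\subsetneq S$. No trace satisfying \eqref{eq:gomi} is represented by an element of $\He_I+\He_It_{w_0}+\He_I\pi$.
\end{proposition}
\begin{proof}
We may assume that $I=S\setminus\{s\}$. There are $w\in W$ with $l(w)\leq5$ and distinct $s',s''\in S$ such that $x=ws'$ and $y=ws''$ have length $l(w)+1$ and have $s$ as their only left descent. If $s$ is not an end of the diagram, take $w=s$ and two neighbors of $s$. For an end in type $E$, take the path from $s$ to the trivalent vertex, and the two other neighbors of that vertex. For the end $s_1$ of $F_4$, take $w=s_1s_2s_3$ and $s_2,s_4$; the other end is symmetric. In type $H_4$ with $m_{12}=5$, take $w=s_1s_2$ or $w=s_4s_3s_2s_1s_2$, and $s_1,s_3$.

Put $h=t_xt_y^{-1}$ and let $u\in W_I$. Recall that $\tau(t_{w_1}t_{w_2}^{-1})=0$ unless $w_1\leq w_2$ in the Bruhat order. Since $t_ut_x=t_{ux}$ and $ux\not\leq y$, we have $\tau(t_uh)=0$. Since $uy\not\leq x$, formula \eqref{eq:serre} gives $\tau(\pi ht_u^{-1})=\tau(\pi t_xt_{uy}^{-1})=0$. Finally, $h$ is a combination of standard basis elements of length at most $12$, while $l(u^{-1}w_0)\geq l(w_0)-l(w_I)\geq15$. So $\tau(t_u^{-1}t_{w_0}h)=0$.

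Thus a trace represented by an element of $\He_I+\He_It_{w_0}+\He_I\pi$ vanishes on $h$. But $h$ is conjugate to $t_{s'}t_{s''}^{-1}$, on which \eqref{eq:gomi} forces the value $z(z-\alpha)\neq0$.
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:types} leave out the exceptional complex reflection groups that are not real. We have not investigated them.
\end{remark}

\end{document}
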